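# Fast and slow rates in expectation for imitating a stochastic expert

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the task of performing as well as a stochastic expert $\pi_*$ from $n$ of its trajectories. The expert belongs to a known set of $M$ policies, while the dynamics and the reward are unknown. If $J(\pi)\in[0,1]$ is the value of a policy $\pi$, behavior cloning is known to return a policy $\hat\pi$ with
$$J(\pi_*)-\mathbb E J(\hat\pi)\le C\sqrt{\frac{\log M}{n}}.\tag{1}$$
For tabular policies, the expected regret decreases like $1/n$ up to a logarithm. Foster, Block and Misra suggested that this fast rate does not extend to general policy classes.

We settle this question by showing that the minimax expected regret is
$$1\wedge\sqrt{\frac{\log(1+M/n)}{n}},$$
up to a universal constant when $M\ge n\log n$, and up to a power of $\log n$ otherwise. The fast rate is thus impossible for some classes of $n$ policies. Yet every finite class admits the rate $\sqrt M/n$ up to logarithms, whatever the horizon and the numbers of states and actions. Log-linear policies in dimension $d$ likewise admit the rate $d^{3/2}/n$. The fast rate cannot be obtained by mixing the policies of the class.

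## 1 Setup and notation

Let $\mathcal X$ and $\mathcal A$ be finite sets of states and actions, and let $H\ge1$ be the horizon. A *trajectory* is a sequence $\tau=(x_1,a_1,\dots,x_H,a_H)$. Its $h$-th *node* is $u_h=(x_1,a_1,\dots,x_h)$, and we put $z_h=(u_h,a_h)$, so that $z_H=\tau$. The set of all node-action pairs is $\mathcal Z$.

A *policy* $\pi$ gives a distribution $\pi(\cdot|u)$ on $\mathcal A$ at each node $u$. An *environment* gives the law of $x_1$ and the law of $x_{h+1}$ given $z_h$. Together they define a law $P_\pi$ on trajectories, under which a prefix has probability
$$P_\pi(z_h)=\nu(z_h)L_\pi(z_h),\qquad L_\pi(z_h)=\prod_{i\le h}\pi(a_i|u_i).$$
The factor $\nu$ depends only on the environment. A *reward* is a function $r(\tau)\in[0,1]$, and the *value* of $\pi$ is $J(\pi)=\sum_\tau P_\pi(\tau)r(\tau)$.

**The learning task.** We know a set $\Pi$ of policies containing the expert $\pi_*$, which need not be optimal. We observe $n$ independent trajectories with law $P_*=P_{\pi_*}$, and no rewards. An algorithm maps them to a policy $\hat\pi$, whose *regret* is $J(\pi_*)-J(\hat\pi)$. With $\mathbb E$ the expectation over the training set and TV the total variation distance,
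$$J(\pi_*)-\mathbb EJ(\hat\pi)\le \mathrm{TV}(P_*,\mathbb EP_{\hat\pi}).\tag{2}$$
The expectation is inside the distance, so the expected regret is governed by the bias of $P_{\hat\pi}$.

Markov decision processes are a special case. We allow $\hat\pi$ to depend on the history, and our algorithm uses this freedom even when the policies in $\Pi$ are Markov. The distinction disappears when $H=1$, and in autoregressive generation, where the state contains the history.

**Mixtures of policies.** A convex combination of functions $L_\pi$ is again the function $L$ of a policy, called their *mixture* (see [12]). At each node, its action distribution is a convex combination of the $\pi(\cdot|u)$.

Given a finite set $\Pi'$ and trajectories $\tau_1,\dots,\tau_N$, consider for $i=0,\dots,N$ the weights on $\Pi'$ proportional to $\prod_{t\le i}L_\pi(\tau_t)$, taken uniform if all these products vanish. The *progressive mixture* $\mathrm{pm}(\Pi')$ uses the average of these $N+1$ weight vectors. It does not require knowing $\nu$, which cancels in the posterior. Convexity and the chain rule give the classical bound [1, 3, 14]
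$$\mathbb E\,\mathrm{KL}(P_*\|P_{\mathrm{pm}(\Pi')})\le\min_{\pi\in\Pi'}\mathrm{KL}(P_*\|P_\pi)+\frac{\log|\Pi'|}{N+1}.\tag{3}$$

Ross and Bagnell [11] analyzed behavior cloning through a reduction to supervised learning. Rajaraman, Yang, Jiao and Ramchandran [10] showed that the reduction is loose for stochastic experts. In a Markov decision process with a Markov expert and per-step rewards in $[0,1/H]$, playing the empirical action frequencies has expected regret of order at most $|\mathcal X|H(\log n)/n$. Their argument needs states to be revisited.

For general classes, the known guarantees go through estimating $P_*$ in Kullback–Leibler divergence [13] or in Hellinger distance [9], and the latter gives (1). Foster, Block and Misra [9] also proved that a regret of order $1/\sqrt n$ must occur with constant probability. Since the regret can be negative, this gives no lower bound on its expectation. They expressed the belief that the $1/n$ rate in expectation is specific to the tabular setting.

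Fast rates are also known for regularized objectives [15]. Accuracy after averaging over the training set has been studied in [5], for posterior sampling with a known likelihood.

Throughout, $C$ is a universal constant that may change at each occurrence, $|\cdot|$ is the Euclidean norm on vectors, and $t_\pm=\max(\pm t,0)$.

## 2 Minimax rate of the expected regret

We first define the quantity to be determined.

**Definition 1.** The *minimax expected regret* of a class $\Pi$ is the infimum over algorithms of the supremum of $J(\pi_*)-\mathbb EJ(\hat\pi)$ over all environments, rewards and experts $\pi_*\in\Pi$. We write $\mathcal R_n(M)$ for its supremum over all $\mathcal X,\mathcal A,H$ and all classes of $M$ policies.

Let
$$\psi_n(t)=1\wedge\sqrt{\frac{\log(1+t/n)}{n}}.$$
Our main result places $\mathcal R_n(M)$ between constant multiples of $\psi_n(M)$ and $\psi_n(M\log^5n)$.

**Theorem 1.** *Let $n\ge6$ and $M\ge2$. For any $\mathcal X,\mathcal A,H$ and any class $\Pi$ of $M$ policies, there is an algorithm such that, for every environment, reward and expert $\pi_*\in\Pi$,*
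$$J(\pi_*)-\mathbb EJ(\hat\pi)\le C\,\psi_n(M\log^5n)\le C\,\frac{\sqrt M\,\log^{5/2}n}{n}.$$
*Conversely, there are an environment with $H=1$, two actions and at most $2M$ states, and a class $\Pi$ of $M$ policies, with the following property. For any algorithm, even one that knows the environment, there are an expert $\pi_*\in\Pi$ and a reward for which*

- *$\pi_*$ has the largest value in $\Pi$,*
- *$J(\pi_*)-\mathbb EJ(\hat\pi)\ge\psi_n(M)/60$.*

*Proof.* See Section 4. ∎

There are three regimes.

- For $M\le n$, the minimax rate is $\sqrt M/n$, up to a factor $C\log^{5/2}n$.
- For $n\le M\le n\log n$, it is $1/\sqrt n$, up to a factor $C\sqrt{\log\log n}$.
- For $M\ge n\log n$, it is $\psi_n(M)$ up to a universal constant. In particular, (1) cannot be improved in expectation when $n^2\le M\le e^n$.

We do not know whether the logarithmic factors in the first two regimes can be removed.

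The belief expressed in [9] is therefore correct in that no bound of the form $\mathrm{polylog}(Mn)/n$ holds for all classes. However, the fast rate needs no tabular structure: it holds for every class of fixed size, even when no state is ever seen twice. The next theorem extends it to a standard infinite class.

**Theorem 2.** *Let $F:\mathcal Z\to\mathbb R^d$ satisfy $|F|\le1$, and let $\Pi$ consist of the policies $\pi_\theta(a|u)\propto e^{\theta\cdot F(u,a)}$ with $|\theta|\le\Lambda$. For $n\ge6$, there is an algorithm such that, for every environment, reward and expert $\pi_*\in\Pi$,*
$$J(\pi_*)-\mathbb EJ(\hat\pi)\le C_\Lambda\,\frac{d^{3/2}\log(nH)+d\log^{5/2}(nH)}{n},$$
*where $C_\Lambda$ depends only on $\Lambda$.*

*Proof.* See Appendix A. ∎

We do not claim that the power of $d$ is optimal.

## 3 Limits of the fast rate

Already for two policies, the fast rate holds only in expectation, and it requires leaving the convex hull of the class. The first assertion below is a form of the two-point lower bound of [9], included for comparison.

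**Theorem 3.** *For every $n$, there is a class of two policies, with one state, two actions and $H=1$, such that:*

- *for any algorithm, there are an expert in the class and a reward for which the regret is at least $1/(8\sqrt n)$ with probability at least $1/4$;*
- *for any algorithm returning a mixture of the two policies, there are an expert in the class and a reward for which the expected regret is at least $1/(16\sqrt n)$.*

*Proof.* See Appendix B. ∎

Thus behavior cloning over $\Pi$, Bayesian posteriors on $\Pi$ and the progressive mixture are all suboptimal in expectation, by a factor close to $\sqrt n$ when $M=2$. The algorithm of Theorem 1 does better because its positive and negative regrets nearly cancel.

## 4 Proof of Theorem 1

### 4.1 Proof of the upper bound

We start from a progressive mixture $\pi_0$ and estimate its discrepancy with the expert by a linear regression. The regression is tuned to have a very small bias, and its noise is only kept below a constant. We add the estimate linearly to $L_{\pi_0}$, so that the noise has no effect on the mean. The result may take negative values, and a last step turns it into a policy.

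We first state the resulting inequality and derive the upper bound from it. We then construct the policy and analyze it.

#### A debiasing inequality

Fix a policy $\pi_0$ and write $P_0=P_{\pi_0}$ and $L_0=L_{\pi_0}$. Let $E_0$ and $E_*$ denote expectation over one trajectory with law $P_0$ and $P_*$, respectively. For a function $g$ on $\mathcal Z$, put $\langle g\rangle(u)=\sum_a\pi_0(a|u)g(u,a)$. Along a trajectory $\tau$, define
$$S_hg=\sum_{i\le h}\big[g(z_i)-\langle g\rangle(u_i)\big],\qquad Q_\tau g=\sum_{h\le H}\big[g(z_h)+\langle g\rangle(u_h)\big].$$
Then $Q_\tau$ is a nonnegative measure on $\mathcal Z$. Its mean $Q=E_*Q_\tau$ has masses
$$Q(u,a)=P_*(u)\,[\pi_*(a|u)+\pi_0(a|u)].$$
We write $\|g\|^2=Qg^2$. With the convention $0/0=0$, let
$$\varphi_\pi=\frac{\pi-\pi_0}{\pi+\pi_0},\qquad \varphi=\varphi_{\pi_*},\qquad\kappa=\mathrm{KL}(P_*\|P_0).$$
Probability vectors satisfy $\sum\frac{(p-q)^2}{p+q}\le2\sum(\sqrt p-\sqrt q)^2\le2\,\mathrm{KL}(p\|q)$. By the chain rule, for any policy $\pi$,
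$$\sum_uP_*(u)\sum_a\frac{(\pi_*-\pi)^2}{\pi_*+\pi}(a|u)\le2\,\mathrm{KL}(P_*\|P_\pi).\tag{4}$$
In particular, $\|\varphi\|^2\le2\kappa$.

**Proposition 1.** *Let $\chi:\mathcal Z\to\mathbb R^m$ and $N\ge2$. There is an algorithm, depending only on $\pi_0,\chi,N$, that maps $2N$ expert trajectories to a policy $\hat\pi$ with the following property. For every environment, every expert with $\kappa<\infty$ and every $w\in\mathbb R^m$, setting $f=w\cdot\chi$,*
$$\mathrm{TV}(P_*,\mathbb EP_{\hat\pi})\le C\Big[\kappa+\frac1N+\log^2N\,\sqrt{\frac mN}\Big(\sqrt\kappa+\|f\|+\frac{|w|}{\sqrt N}\Big)+\|\varphi-f\|\Big].$$
*If moreover, for some constant $D$,*
$$|\varphi-f|\le D\,(f^2+\langle f^2\rangle)\quad\text{on }\mathcal Z,\tag{5}$$
*then the term $\|\varphi-f\|$ may be replaced by $D\sqrt m\,\|f\|\,(\|f\|+|w|/\sqrt N)$.*

The second assertion is used only for Theorem 2.

#### From the debiasing inequality to the upper bound

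Let $N=\lfloor n/3\rfloor$ and $1\le m\le M$. Partition $\Pi$ into $m$ nonempty groups of size at most $\lceil M/m\rceil$. From $N$ trajectories, compute $\pi_0=\mathrm{pm}(\Pi)$ and the progressive mixtures $\pi_1,\dots,\pi_m$ of the groups. By (3), $\kappa$ has mean at most $(\log M)/N$, and so is almost surely finite.

Apply Proposition 1 to $2N$ other trajectories, with $\chi=(\varphi_{\pi_1},\dots,\varphi_{\pi_m})$. If the expert is in group $i$, take for $w$ the $i$-th basis vector, so that $f=\varphi_{\pi_i}$.

At a pair with $Q(u,a)>0$, let $p,q,o$ be the probabilities of the action under $\pi_*,\pi_i,\pi_0$. Then $o>0$, because $\kappa<\infty$. Since $(p+o)(q+o)\ge o(p+q)$,
$$(p+o)(\varphi-f)^2=\frac{4o^2(p-q)^2}{(p+o)(q+o)^2}\le\frac{4(p-q)^2}{p+q}.$$
By (4) and (3), the mean of $\|\varphi-f\|^2$ is at most $8\log\lceil M/m\rceil/N$. Also $\|f\|\le\sqrt{2\kappa}+\|\varphi-f\|$. Averaging over the first $N$ trajectories and using the convexity of TV, we get
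$$\mathrm{TV}(P_*,\mathbb EP_{\hat\pi})\le C\Big[\sqrt{\frac{\log\lceil M/m\rceil}{n}}+\log^2n\,\frac{\sqrt{m\log M}}{n}+\frac{\log M}{n}\Big].\tag{6}$$

Put $M'=M\log^5n$.

- If $M'\le n$, take $m=M$. The first term of (6) vanishes, and the others are at most $C\sqrt{M'}/n\le C\psi_n(M')$.
- If $M'>n$ and $M\le n^2$, take $m=\lceil n/\log^5n\rceil\le M$. Then $\lceil M/m\rceil\le1+M'/n$, and the last two terms of (6) are at most $C/\sqrt n\le C\psi_n(M')$.
- If $M>n^2$, return $\pi_0$ instead. Pinsker's inequality and (3) give the bound $C\sqrt{(\log M)/n}$, and $\log M\le2\log(M/n)$.

Since $\mathrm{TV}\le1$, the upper bound of Theorem 1 follows from (2). It remains to prove Proposition 1.

#### Construction of the debiased policy

Call the $2N$ trajectories $\tau'_1,\dots,\tau'_N$ and $\tau_1,\dots,\tau_N$. Set
$$K=\lceil\log_2N\rceil,\qquad\rho_k=2^{k-K},\qquad\gamma=\frac1{6144K^3},\qquad\eta_k=\frac\gamma{\rho_k}.$$

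*Step 1: normalization.* Let $\Gamma=I+\sum_{t\le N}Q_{\tau'_t}(\chi\chi^\top)$ and $\Phi=\Gamma^{-1/2}\chi$.

*Step 2: layers.* Measure the accumulated size of the features by
$$c(u_h)=\sum_{i<h}|\Phi(z_i)|^2+\sum_{i\le h}\langle|\Phi|^2\rangle(u_i),\qquad c(u,a)=c(u)+|\Phi(u,a)|^2.$$
This quantity is nondecreasing along a trajectory, and $c(\tau)=Q_\tau|\Phi|^2$. Partition $\mathcal Z$ into
$$B_1=\{c\le\rho_1\},\qquad B_k=\{\rho_k/2<c\le\rho_k\}\quad(2\le k\le K),\qquad B_{K+1}=\{c>1\}.$$
For every trajectory $\tau$ and every $\rho>0$,
$$Q_\tau\big(|\Phi|^2\mathbf 1_{c\le\rho}\big)\le2\rho.\tag{7}$$
Indeed, the terms evaluated at the $z_h$ add up to at most $\rho$: consider the last $h$ with $c(z_h)\le\rho$. The averaged terms also add up to at most $\rho$: consider the last $h$ with $c(u_h)\le\rho$.

*Step 3: regression.* For each $k\le K$, let $\Phi_k=\Phi\mathbf 1_{B_k}$. Let $y_t$ be the value of $S_H\Phi_k$ along $\tau_t$, and let $G_t=Q_{\tau_t}(\Phi_k\Phi_k^\top)$. Run the least-mean-squares recursion
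$$b_0=0,\qquad b_t=b_{t-1}+\eta_k(y_t-G_tb_{t-1}).\tag{8}$$
On $B_k$, set $\hat s=\frac1N\sum_{t=0}^{N-1}b_t\cdot\Phi$. On $B_{K+1}$, set $\hat s=0$. By (7),
$$\eta_k\operatorname{tr}G_t\le2\gamma\le\tfrac12.\tag{9}$$

*Step 4: the policy.* Define the signed function
$$\tilde L(z_h)=L_0(z_h)\,(1+2S_h\hat s).$$
Let $\hat\pi(a|u)$ be proportional to $\tilde L(u,a)_+$, and uniform if all these numbers vanish.

For the analysis, put
$$\beta=\Gamma^{1/2}w,\qquad V=\frac1N+E_*[1\wedge c(\tau)],$$
so that $f=\beta\cdot\Phi$. The next lemma uses the exchangeability of leverage scores, as in [8].

**Lemma 1.** *We have $\mathbb E|\beta|^2=|w|^2+N\|f\|^2$ and $\mathbb EV\le3m/N$.*

*Proof.* The identity follows from the definition of $\Gamma$. For an independent trajectory $\tau\sim P_*$, let $G=Q_\tau(\chi\chi^\top)$. Then $c(\tau)=\operatorname{tr}(\Gamma^{-1}G)$, hence $G\preceq c(\tau)\Gamma$ and
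$$\operatorname{tr}\big((\Gamma+G)^{-1}G\big)\ge\frac{c(\tau)}{1+c(\tau)}\ge\frac{1\wedge c(\tau)}2.$$
The matrix $\Gamma+G$ is a symmetric function of $\tau'_1,\dots,\tau'_N,\tau$. The $N+1$ corresponding traces have the same law and add up to at most $m$. So the left-hand side has mean at most $m/(N+1)$. ∎

From now until the last step of the proof, we condition on $\tau'_1,\dots,\tau'_N$.

#### Signal and noise of the regression

Write $y_t=Q_{\tau_t}(\varphi\Phi_k)+\zeta_t$. The recursion (8) is linear in the $y_t$, so $\hat s=s+\xi$. Here $s$ is obtained from the inputs $Q_{\tau_t}(\varphi\Phi_k)$ and $\xi$ from the inputs $\zeta_t$, with the same matrices $G_t$. Both vanish on $B_{K+1}$. We control $s$ by the potential argument of [4].

**Lemma 2.** *For $k\le K$,*
$$\mathbb E\|(s-\varphi)\mathbf 1_{B_k}\|^2\le2\|(f-\varphi)\mathbf 1_{B_k}\|^2+\frac{2\rho_k|\beta|^2}{\gamma N}.$$
*Moreover, $\mathbb E\|s\|^2\le12\kappa$.*

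*Proof.* Let $b_t$ be the iterates defining $s$ on $B_k$. Put $g_t=(b_{t-1}\cdot\Phi-\varphi)\mathbf 1_{B_k}$ and $e=(f-\varphi)\mathbf 1_{B_k}$, so that $b_t=b_{t-1}-\eta_kQ_{\tau_t}(g_t\Phi_k)$. Cauchy–Schwarz and (9) give $\eta_k|Q_{\tau_t}(g_t\Phi_k)|^2\le\frac12Q_{\tau_t}g_t^2$. Also $(b_{t-1}-\beta)\cdot\Phi_k=g_t-e$ and $2g_t(g_t-e)\ge g_t^2-e^2$. Expanding the square,
$$|b_t-\beta|^2\le|b_{t-1}-\beta|^2-\frac{\eta_k}2Q_{\tau_t}g_t^2+\eta_kQ_{\tau_t}e^2.$$
Sum over $t\le N$ and take expectations. Since $g_t$ is independent of $\tau_t$,
$$\frac1N\sum_{t=1}^N\mathbb E\|g_t\|^2\le2\|e\|^2+\frac{2|\beta|^2}{\eta_kN}.$$
Jensen's inequality gives the first claim. The same argument with $\beta=0$ gives $\mathbb E\|(s-\varphi)\mathbf 1_{B_k}\|^2\le2\|\varphi\mathbf 1_{B_k}\|^2$. Therefore $\mathbb E\|s\|^2\le6\|\varphi\|^2\le12\kappa$. ∎

For the noise, we use the following fact (see [2]). If $d_1,\dots,d_H$ are bounded martingale differences with conditional variances $\sigma_1^2,\dots,\sigma_H^2$, then for every real $\lambda$,
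$$E\exp\Big(\lambda\sum_hd_h-\frac{\lambda^2}2\sum_h(d_h^2+\sigma_h^2)\Big)\le1.\tag{10}$$
It follows by successive conditioning from $e^{x-x^2/2}\le1+x+x^2/2$.

**Lemma 3.** *For every $z\in\mathcal Z$, $\mathbb E\xi(z)=0$. For every fixed trajectory $\tau$,*
$$\mathbb E\exp\big(96K^2\,Q_\tau\xi^2\big)\le\sqrt2.$$

*Proof.* For a fixed real function $g$, we have $S_Hg-Q_\tau(\varphi g)=\sum_hd_h$, where
$$d_h=\big(g(1-\varphi)\big)(z_h)-\langle g(1+\varphi)\rangle(u_h).$$
The definition of $\varphi$ gives $\pi_*(1-\varphi)=\pi_0(1+\varphi)$. So under $P_*$, the second term of $d_h$ is the mean of the first given $u_h$. The conditional second moment of the first term is $\langle g^2(1-\varphi^2)\rangle\le\langle g^2\rangle$. Hence $d_h^2+\sigma_h^2\le8g(z_h)^2+3\langle g^2\rangle(u_h)$. Applying (10) with $g=v\cdot\Phi_k$ gives, for every fixed vector $v$,
$$\mathbb E\exp\big(v\cdot\zeta_t-4v^\top G_tv\big)\le1.\tag{11}$$

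We now read the recursion backwards, which produces predictable weights of the kind used in [7]. Let $b_t$ be the iterates defining $\xi$ on $B_k$. Fix $z\in B_k$ and $i<N$, and set $v_i=\Phi(z)$ and $v_{t-1}=(I-\eta_kG_t)v_t$. Then
$$b_i\cdot\Phi(z)=\eta_k\sum_{t\le i}v_t\cdot\zeta_t,$$
and $v_t$ depends only on $\tau_{t+1},\dots,\tau_i$. By (9), $|v_{t-1}|^2\le|v_t|^2-\eta_kv_t^\top G_tv_t$, so that
$$\eta_k\sum_{t\le i}v_t^\top G_tv_t\le|\Phi(z)|^2.$$
Integrate successively over $\tau_1,\tau_2,\dots,\tau_i$, using (11) with $v=\lambda\eta_kv_t$. Together with the last inequality, this gives
$$\mathbb Ee^{\lambda b_i\cdot\Phi(z)}\le e^{\lambda^2\sigma^2(z)/2},\qquad\text{where }\sigma^2(z)=8\eta_k|\Phi(z)|^2.$$
By convexity, the same bound holds for the average $\xi(z)$. It implies $\mathbb E\xi(z)=0$. When $\sigma(z)>0$, integrating it against a Gaussian $\lambda$ gives $\mathbb E\exp(\xi(z)^2/(4\sigma^2(z)))\le\sqrt2$.

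Set $\sigma=0$ on $B_{K+1}$, and note that $\xi$ vanishes wherever $\sigma$ does. By (7), $Q_\tau\sigma^2\le16\gamma K$. Thus $Q_\tau\xi^2/(64\gamma K)$ is a convex combination of $0$ and the variables $\xi(z)^2/(4\sigma^2(z))$, with deterministic weights. Since $1/(64\gamma K)=96K^2$, Jensen's inequality concludes. ∎

#### From the regression to the law of the trajectory

The norm $\|\cdot\|$ involves only the nodes visited by the expert, so we stop a trajectory as soon as $P_0$ and $P_*$ cease to be comparable. This stopping time is used only in the analysis.

Let $W_0=1$ and $W_h=L_{\pi_*}(z_h)/L_0(z_h)$, with $W_h=0$ if the denominator vanishes. Since $\kappa<\infty$, we have $P_*(z_h)=W_hP_0(z_h)$. Let $T$ be the first $h$ with $W_h\notin[\frac12,2]$, and $T=H$ if there is none. The event $\{h\le T\}$ is determined by $z_{h-1}$, and on this event $P_0(u_h)\le2P_*(u_h)$. Since $S_hg$ is a martingale under $P_0$, every real function $g$ satisfies
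$$E_0(S_Tg)^2\le E_0\sum_{h\le T}\langle g^2\rangle(u_h)\le2\|g\|^2,\qquad E_0|S_Tg|\le4\,Q|g|.\tag{12}$$

The next lemma explains the form of $\tilde L$.

**Lemma 4.** *We have $E_0|W_T-1-2S_T\varphi|\le C\kappa$.*

*Proof.* Consider a node $u=u_h$ with $P_0(u)>0$ and $h\le T$. Then $P_*(u)>0$, so $\pi_*(\cdot|u)\ll\pi_0(\cdot|u)$. On the support of $\pi_0(\cdot|u)$, let
$$q=\frac{\pi_*}{\pi_0}-1-2\varphi=\frac{(\pi_*-\pi_0)^2}{\pi_0(\pi_*+\pi_0)}\ge0.$$
Put $\Delta_h=2[\varphi(z_h)-\langle\varphi\rangle(u_h)]$. Since $\langle\pi_*/\pi_0-1\rangle=0$,
$$W_h-W_{h-1}=W_{h-1}\big[\Delta_h+q(z_h)-\langle q\rangle(u_h)\big].$$
Define
$$X_h=\sum_{i\le h\wedge T}W_{i-1}\Delta_i,\qquad R=\sum_{h\le T}W_{h-1}\big[q(z_h)+\langle q\rangle(u_h)\big].$$
Then $|W_{h\wedge T}-1-X_h|\le R$ for all $h$. The relation $W_{h-1}P_0(u_h)=P_*(u_h)$ gives $E_0R\le2\|\varphi\|^2$.

By (12), $E_0\sum_{h\le T}\Delta_h^2\le8\|\varphi\|^2$. As $W_{h-1}\le2$ for $h\le T$, Doob's inequality gives $E_0\max_hX_h^2\le C\|\varphi\|^2$. The variable $U=\max_{0\le h<T}|W_h-1|$ is at most $1$, and hence at most $\max_h|X_h|+(1\wedge R)$. Therefore $E_0U^2\le C\|\varphi\|^2$.

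Davis's inequality [6] states that $E|\sum d_h|\le C\,E(\sum d_h^2)^{1/2}$ for martingale differences $d_h$. With Cauchy–Schwarz, it yields
$$E_0|X_H-2S_T\varphi|=E_0\Big|\sum_{h\le T}(W_{h-1}-1)\Delta_h\Big|\le C\,E_0\Big[U\Big(\sum_{h\le T}\Delta_h^2\Big)^{1/2}\Big]\le C\|\varphi\|^2.$$
Adding $E_0R$ and using $\|\varphi\|^2\le2\kappa$ proves the lemma. ∎

We can now show that neither the noise nor the removal of negative values creates much bias.

**Lemma 5.** *With $\bar s=\mathbb Es$,*
$$\mathrm{TV}(P_*,\mathbb EP_{\hat\pi})\le C\kappa+\frac4N+2E_0|S_T(\varphi-\bar s)|.$$

*Proof.* Let $\mathcal C$ be the set of stopped prefixes $z_T$. It does not depend on $\tau_1,\dots,\tau_N$, and each trajectory has exactly one prefix in it.

If $W_T\notin[\frac12,2]$, then $P_*(z_T)\le12(\sqrt{P_*(z_T)}-\sqrt{P_0(z_T)})^2$. Summing over such prefixes and using data processing gives $P_*(W_T\notin[\frac12,2])\le12\kappa$. Every other trajectory belongs itself to $\mathcal C$. Hence
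$$\mathrm{TV}(P_*,\mathbb EP_{\hat\pi})=\sum_\tau(P_*-\mathbb EP_{\hat\pi})_+(\tau)\le12\kappa+\sum_{\mathcal C}|P_*-\mathbb EP_{\hat\pi}|.\tag{13}$$

Let $\tilde P=\nu\tilde L$. Lemma 3 gives $\mathbb E\hat s=\bar s$, so by Lemma 4,
$$\sum_{\mathcal C}|P_*-\mathbb E\tilde P|=E_0|W_T-1-2S_T\bar s|\le C\kappa+2E_0|S_T(\varphi-\bar s)|.\tag{14}$$

We next compare $P_{\hat\pi}$ with $\tilde P$. We have $\sum_a\tilde L(u_h,a)=\tilde L(z_{h-1})$, with $\tilde L(z_0)=1$. This implies $L_{\hat\pi}\le\tilde L_+$ by induction on $h$. Indeed, the step is trivial if $L_{\hat\pi}(z_{h-1})=0$. Otherwise,
$$0<L_{\hat\pi}(z_{h-1})\le\tilde L(z_{h-1})\le\sum_a\tilde L(u_h,a)_+,$$
and the definition of $\hat\pi$ gives $L_{\hat\pi}(z_h)\le\tilde L(z_h)_+$. Both $P_{\hat\pi}$ and $\tilde P$ have total mass one on $\mathcal C$, because $E_0S_T\hat s=0$. Therefore
$$\sum_{\mathcal C}|P_{\hat\pi}-\tilde P|=2\sum_{\mathcal C}(P_{\hat\pi}-\tilde P)_+\le2E_0(1+2S_T\hat s)_-.\tag{15}$$

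It remains to bound this negative part. Put $Y=S_T\xi$. Since $(2|x|-\frac12)_+\le2x^2$,
$$(1+2S_T\hat s)_-\le2(S_Ts)^2+\big(2|Y|-\tfrac12\big)_+.$$
By (12) and Lemma 2, the first term has mean at most $48\kappa$ under $\mathbb EE_0$.

For the second term, fix the training set. For each increment of $Y$, its square plus its conditional variance is at most $3[\xi(z_h)^2+\langle\xi^2\rangle(u_h)]$. Thus (10) with $\lambda=\pm8K$ gives
$$E_0\exp\big(\pm8KY-96K^2Q_\tau\xi^2\big)\le1.$$
Cauchy–Schwarz and Lemma 3 then give $\mathbb EE_0e^{\pm4KY}\le2^{1/4}$. Consequently,
$$\mathbb EE_0\big(2|Y|-\tfrac12\big)_+\le\frac1{2K}\,\mathbb EE_0e^{4K|Y|-K}\le2e^{-K}\le\frac2N.$$
So (15) has mean at most $96\kappa+4/N$. Combining this with (13) and (14) proves the lemma. ∎

#### Summing the bias over the layers

The bound of Lemma 2 grows with $\rho_k$, but high layers are rarely reached. The last lemma quantifies this.

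**Lemma 6.** *There are nonnegative numbers $\mu_1,\dots,\mu_{K+1}$ with sum at most $22V$ such that every function $g$ supported on $B_k$ satisfies*
$$E_0|S_Tg|\le5\|g\|\sqrt{\mu_k/\rho_k}.$$

*Proof.* For $k=1$, take $\mu_1=\rho_1\le2/N$ and use (12).

Let $k\ge2$, so that $c>\rho_k/2$ on $B_k$. Put
$$B'_k=\{(u,a)\in B_k:c(u)\le\rho_k/4\},\qquad p_k=P_*\big(c(\tau)>\rho_k/4\big).$$
The variable $S_T(g\mathbf 1_{B_k\setminus B'_k})$ vanishes unless some node $u_h$ with $h\le T$ has $c(u_h)>\rho_k/4$. Decomposing according to the first such node shows that this event has $P_0$-probability at most $2p_k$. By (12) and Cauchy–Schwarz,
$$E_0|S_Tg|\le2\|g\|\sqrt{p_k}+4\|g\|\sqrt{Q(B'_k)}.$$
So we may take $\mu_k=\rho_k[p_k+Q(B'_k)]$.

We now bound the sum. The $\rho_k$ form a geometric sequence ending at $\rho_{K+1}=2$, so
$$\sum_{k=2}^{K+1}\rho_kp_k\le E_*\big[4\wedge8c(\tau)\big]\le8V.$$
On $B'_k$ we have $|\Phi|^2>\rho_k/4$. Hence, by (7),
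$$\sum_{k=2}^K\rho_kQ(B'_k)\le4Q\big(|\Phi|^2\mathbf 1_{c\le1}\big)\le4E_*[2\wedge c(\tau)]\le8V.$$
Finally, at most one $z_h$ of a trajectory lies in $B'_{K+1}$, and then $c(\tau)>1$. The averaged terms of $Q_\tau(B'_{K+1})$ add up to at most
$$2\sum_{h:\,c(u_h)\le1/2}\langle|\Phi|^2\rangle(u_h)\le2\big(\tfrac12\wedge c(\tau)\big).$$
Thus $\rho_{K+1}Q(B'_{K+1})\le6V$. The last three bounds hold with $V-1/N$ in place of $V$, which leaves room for $\mu_1$. ∎

*Proof of Proposition 1.* By Lemma 5, we have to bound $E_0|S_T\sum_kg_k|$, where $g_k=(\varphi-\bar s)\mathbf 1_{B_k}$. Since $\|g_{K+1}\|\le\|\varphi\|$, Lemma 6 shows that the last layer contributes at most $C\sqrt{\kappa V}$.

For $k\le K$, put $e_k=\|(\varphi-f)\mathbf 1_{B_k}\|$ and $\alpha=|\beta|/\sqrt{\gamma N}$. Lemma 2 and Jensen's inequality give
$$\|g_k\|\le2\max(e_k,\alpha\sqrt{\rho_k}).$$
By Lemma 6, the layers with $e_k\le\alpha\sqrt{\rho_k}$ contribute at most
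$$10\alpha\sum_{k\le K}\sqrt{\mu_k}\le C\alpha\sqrt{KV}\le CK^2|\beta|\sqrt{V/N}.$$
The sum of the remaining $g_k$ has norm at most $2\|\varphi-f\|$. By (12), it contributes at most $C\|\varphi-f\|$.

Under (5), we bound these remaining layers differently. On $B_k$, both $f^2$ and $\langle f^2\rangle$ are at most $|\beta|^2\rho_k$, so that
$$(\varphi-f)^2\le2D^2|\beta|^2\rho_k\,(f^2+\langle f^2\rangle).$$
Since $Q\langle f^2\rangle\le2\|f\|^2$, we get $\sum_{k\le K}e_k^2/\rho_k\le6D^2|\beta|^2\|f\|^2$. By Lemma 6 and Cauchy–Schwarz, their contribution is then at most $CD|\beta|\,\|f\|\sqrt V$.

Finally, we average over $\tau'_1,\dots,\tau'_N$, using the convexity of TV. Lemma 1 and Cauchy–Schwarz give
$$\mathbb E\sqrt V\le\sqrt{3m/N},\qquad\mathbb E\big[|\beta|\sqrt V\big]\le\sqrt{3m}\,\big(\|f\|+|w|/\sqrt N\big).$$
As $K\le C\log N$, both assertions follow. ∎

### 4.2 Proof of the lower bound

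A two-point argument cannot give the rate $1/\sqrt n$, since the upper bound is nearly $1/n$ for $M=2$. We use many experts that differ in orthogonal directions. To avoid bias, an algorithm would have to move in all these directions at once, which the bounds on action probabilities forbid.

#### The environment and the policies

The states are the points of the cube $\{0,1\}^{\lceil\log_2M\rceil}$ and one extra state $\varnothing$, so there are at most $2M$ of them. Let $p,\varepsilon\in(0,1]$ be parameters. The state is uniform on the cube with probability $p$, and equals $\varnothing$ otherwise.

Let $\omega_1,\dots,\omega_M$ be distinct $\pm1$-valued parity functions on the cube, extended by $\omega_j(\varnothing)=0$. They are orthonormal for the uniform average $E_x$ over the cube. With $\mathcal A=\{-1,1\}$, define
$$\pi_j(a|x)=\frac{1+\varepsilon a\omega_j(x)}2,\qquad r_j(x,a)=\frac{1+a\omega_j(x)}2.$$
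Under $r_j$, a policy with mean action $\bar a(x)\in[-1,1]$ has value $\frac12+\frac p2E_x[\omega_j\bar a]$. So $\pi_j$ has value $(1+p\varepsilon)/2$, and every other policy of the class has value $1/2$.

#### The average regret over the class

Let $\mathbb E^\circ$ be the expectation when the $n$ training actions are uniform, including any randomness of the algorithm. Relative to this law, the training set generated by $\pi_j$ has density
$$Z_j=\prod_{i=1}^n\big(1+\varepsilon a^{(i)}\omega_j(x^{(i)})\big).$$
With $t=np\varepsilon^2$, we have $\mathbb E^\circ Z_j^2=(1+p\varepsilon^2)^n\le e^t$.

Let $\bar a$ be the mean action of the returned policy. By $|\bar a|\le1$, Cauchy–Schwarz and orthonormality,
$$\frac1M\sum_j\mathbb E^\circ\big[Z_jE_x(\omega_j\bar a)\big]\le\Big(\mathbb E^\circ E_x\Big[\frac1M\sum_jZ_j\omega_j\Big]^2\Big)^{1/2}\le\sqrt{\frac{e^t}M}.$$
Hence, for some $j$, the expected regret with expert $\pi_j$ and reward $r_j$ is at least $\frac p2(\varepsilon-\sqrt{e^t/M})$. This is at least $0.099\,p\varepsilon$ whenever
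$$\frac{e^t}M\le\frac{e^{1/4}}2\,\varepsilon^2.\tag{16}$$

#### Choice of the parameters

If $M\le8n$, take $\varepsilon=\sqrt{2/M}$ and $p=M/(8n)$. Then $t=1/4$ and (16) holds. The expected regret is at least $\sqrt M/(60n)\ge\psi_n(M)/60$.

If $M>8n$, take $p=1$ and $\varepsilon=\sqrt{t/n}$, with
$$t=n\wedge\Big(\frac14+\log\frac M{8n}\Big).$$
Then $\varepsilon^2\ge1/(4n)$ and $e^t/M\le e^{1/4}/(8n)$, so (16) holds again. Since $\log(1+M/n)\le9\big(\frac14+\log\frac M{8n}\big)$, we have $\varepsilon\ge\psi_n(M)/3$. This completes the proof of Theorem 1. ∎

## A Proof of Theorem 2

In this appendix, $C$ may depend on $\Lambda$. Let $N=\lfloor n/3\rfloor$ and $\pi_*=\pi_{\theta_*}$.

The parameter ball has a $1/(nH)$-net with at most $(1+2\Lambda nH)^d$ points. Let $\pi_0$ be the progressive mixture of the corresponding policies, computed from $N$ trajectories. Since $|\log(\pi_\theta/\pi_{\theta'})|\le2|\theta-\theta'|$, inequality (3) gives
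$$\mathbb E\kappa\le C\,\frac{d\log(nH)}n.\tag{17}$$

Apply Proposition 1 to $2N$ other trajectories, with $m=d+1$ and
$$\chi=(F,\log\pi_0)-\langle(F,\log\pi_0)\rangle,\qquad w=\tfrac12(\theta_*,-1).$$
Let $\ell=\log(\pi_*/\pi_0)$, so that $2f=\ell-\langle\ell\rangle$ and $\varphi=\tanh(\ell/2)$. At each node, $\pi_0$ is a convex combination of the $\pi_\theta$, so $|\ell|\le4\Lambda$. It follows that $|f|\le4\Lambda$ and $|\ell|\le C|\varphi|$. Using $Q\langle\ell^2\rangle\le2\|\ell\|^2$, we obtain
$$\|f\|\le C\|\ell\|\le C\sqrt\kappa.$$

We now check (5). Since $\langle e^\ell\rangle=1$, we have $\ell=2f-\delta$ with $\delta=\log\langle e^{2f}\rangle$. Since $\langle f\rangle=0$,
$$0\le\delta\le\langle e^{2f}-1-2f\rangle\le C\langle f^2\rangle.$$
The function $\tanh$ is $1$-Lipschitz and satisfies $|\tanh x-x|\le x^2$. Therefore
$$|\varphi-f|=|\tanh(f-\delta/2)-f|\le f^2+C\langle f^2\rangle.$$

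Conditionally on $\pi_0$, the second assertion of Proposition 1 bounds the total variation by
$$C\Big[\sqrt d\,\Big(\kappa+\frac1N\Big)+\log^2N\,\sqrt{\frac dN}\Big(\sqrt\kappa+\frac1{\sqrt N}\Big)\Big].$$
Taking expectations and using (17) and (2) proves the theorem. ∎

## B Proof of Theorem 3

Let $\mathcal A=\{-1,1\}$ and $\varepsilon=1/(4\sqrt n)$. Consider the experts $\pi_\pm(a)=(1\pm\varepsilon a)/2$ with rewards $r_\pm(a)=(1\pm a)/2$. Let $\mathbb P_\pm$ be the two laws of the training set. Then
$$\mathrm{KL}(\mathbb P_+\|\mathbb P_-)=n\varepsilon\log\frac{1+\varepsilon}{1-\varepsilon}\le\frac16,$$
so Pinsker's inequality gives $\mathrm{TV}(\mathbb P_+,\mathbb P_-)\le1/2$.

If the returned policy has mean action $\bar a$, its regret in the two problems is $(\varepsilon\mp\bar a)/2$. We have $\mathbb P_+(\bar a\le0)+\mathbb P_-(\bar a>0)\ge1/2$. So in one of the problems, the regret is at least $\varepsilon/2$ with probability at least $1/4$.

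If the algorithm returns a mixture of $\pi_+$ and $\pi_-$, then $|\bar a|\le\varepsilon$. The two expected regrets then add up to
$$\varepsilon-\tfrac12(\mathbb E_+\bar a-\mathbb E_-\bar a)\ge\varepsilon\big(1-\mathrm{TV}(\mathbb P_+,\mathbb P_-)\big)\ge\frac\varepsilon2,$$
and one of them is at least $\varepsilon/4$. ∎

## References

1. A. R. Barron. Are Bayes rules consistent in information? In *Open Problems in Communication and Computation*. Springer, 1987.
2. B. Bercu and A. Touati. Exponential inequalities for self-normalized martingales with applications. *Annals of Applied Probability* 18, 2008.
3. O. Catoni. A mixture approach to universal model selection. Preprint, École Normale Supérieure, 1997.
4. N. Cesa-Bianchi, P. M. Long and M. K. Warmuth. Worst-case quadratic loss bounds for prediction using linear functions and gradient descent. *IEEE Transactions on Neural Networks* 7, 1996.
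5. H. Cui and J. Liu. A black-box debiasing framework for conditional sampling. arXiv:2510.11071, 2025.
6. B. Davis. On the integrability of the martingale square function. *Israel Journal of Mathematics* 8, 1970.
7. Y. Deshpande, L. Mackey, V. Syrgkanis and M. Taddy. Accurate inference for adaptive linear models. *ICML*, 2018.
8. J. Forster and M. K. Warmuth. Relative expected instantaneous loss bounds. *Journal of Computer and System Sciences* 64, 2002.
9. D. J. Foster, A. Block and D. Misra. Is behavior cloning all you need? Understanding horizon in imitation learning. *NeurIPS*, 2024. arXiv:2407.15007.
10. N. Rajaraman, L. F. Yang, J. Jiao and K. Ramchandran. Toward the fundamental limits of imitation learning. *NeurIPS*, 2020. arXiv:2009.05990.
11. S. Ross and J. A. Bagnell. Efficient reductions for imitation learning. *AISTATS*, 2010.
12. B. von Stengel. Efficient computation of behavior strategies. *Games and Economic Behavior* 14, 1996.
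13. D. Tiapkin, D. Belomestny, D. Calandriello, E. Moulines, A. Naumov, P. Perrault, M. Valko and P. Ménard. Demonstration-regularized RL. arXiv:2310.17303, 2023.
14. Y. Yang and A. R. Barron. Information-theoretic determination of minimax rates of convergence. *Annals of Statistics* 27, 1999.
15. H. Zhou, S. Li, A. Braverman and W. Zhang. Provable benefits of regularization: fast rates for adversarial imitation learning. arXiv:2609.35698, 2026.
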